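\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\DL}{\mathcal D_{\mathfrak L}}
\newcommand{\DN}{\mathcal D_{\mathfrak N}}

\title{Global continuation of monotone wavefronts\\ by Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gomez and Trofimchuk on monotone
travelling fronts of the monostable delayed equation
$u_t=\Delta u+f(u(t,x),u(t-h,x))$. The profile equation is replaced by a
truncated integral equation on a compact convex set of nondecreasing
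functions. Its solutions are either wavefronts or arcs that reach an
equilibrium in finite time, and the sign of an explicit functional keeps the
two kinds apart. One application of Schauder's theorem then completes the
continuation. The proof needs no Fredholm theory, discrete Lyapunov
functionals, asymptotic expansions or complex characteristic roots. It treats
the Mackey--Glass and KPP--Fisher types together, under weaker hypotheses.
\end{abstract}

\section{Introduction and main result}

This paper concerns the travelling fronts $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$,
$c>0$, of
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)+f(u(t,x),u(t-h,x)),\qquad u\ge0,\quad x\in\R^m .
\end{equation}
Throughout, $h\ge0$, $f\in C^1(\R_+^2)$, and $g(u):=f(u,u)$ vanishes at $0$
and at $\kappa>0$ and is positive in between. We denote the partial
derivatives of $f$ by $f_1,f_2$, put $\alpha_j=f_1(j,j)$, $\beta_j=f_2(j,j)$
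for $j\in\{0,\kappa\}$, and assume that
\begin{equation}\label{signs}
\alpha_0+\beta_0>0>\alpha_\kappa+\beta_\kappa,\qquad \beta_0\ge0>\beta_\kappa .
\end{equation}
We always write $r=ch$. A \emph{wavefront} is a nonnegative solution of
\begin{equation}\label{prof}
\phi''(t)-c\phi'(t)+f(\phi(t),\phi(t-r))=0,\quad t\in\R,
\end{equation}
with $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. It is \emph{eventually
monotone} if it is monotone on a right half-line.

For $h=0$ it is classical that monotone wavefronts exist exactly when
$c\ge c_*$, for some $c_*>0$; see \cite{GK}. For $h>0$, the condition
$\beta_\kappa<0$ destroys the usual comparison principle, and wavefronts may
oscillate. Criteria for the existence of monotone fronts were found for the
KPP--Fisher nonlinearity by Kwong and Ou \cite{KO} and by Gomez and Trofimchuk
\cite{GT11}. The general theorem that we reprove is the main result of
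\cite{GT}. There a front is continued in $(h,c)$ by a Lyapunov--Schmidt
reduction in weighted spaces. This requires the Fredholm theory of Hale and
Lin \cite{HL}, the discrete Lyapunov functional of Mallet-Paret and Sell
\cite{MPS}, and asymptotic expansions that are uniform in the parameters.

Another method, based on the sign of a fundamental solution and on upper and
lower solutions, was developed by Trofimchuk, Pinto and Trofimchuk \cite{TPT}
and simplified by Has\'{\i}k, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk
\cite{HKNT}. In the local case it applies to $f=-u+G(v)$ with
$G'\ge G'(\kappa)$ on $[0,\kappa]$, so it gives only part of the theorem. We
know of no second proof of the full statement.

Our approach is to allow a profile to leave $0$, or to arrive at $\kappa$, at
a finite time. This relaxed problem is a fixed point problem on a compact
convex set, and it suffices to show that genuine fronts and defective
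solutions stay apart as $(h,c)$ varies. No linearization along a front is
needed. Several ingredients have precedents. Separating monotone waves from
other solutions along a homotopy is the method of \cite{VVV}, applied to
delayed bistable equations in \cite{TV} by means of a degree for Fredholm
operators. Our last step is a form of Browder's continuation principle
\cite{Br}; deducing such principles from an ordinary fixed point theorem is
also a known device, cf.\ \cite{Sch,SS}. The functional $J$ below is the
bilinear form of \cite{Hale} evaluated on an exponential; at a characteristic
root it is, up to an exponential factor, the operator $D_2$ of
\cite[Section 2]{HKNT}. What we add is the truncated operator and the use of
$J$ to separate its fixed points.

To state the result, we introduce the characteristic functions
\[
\chi_j(z)=z^2-cz+\alpha_j+\beta_je^{-rz},\qquad j\in\{0,\kappa\},\quad z\in\R,
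\]
which satisfy $\chi_0(0)>0>\chi_\kappa(0)$, and the set
\[
\DL=\{(h,c):\ h\ge0,\ c>0,\ \chi_0\text{ has a positive zero and }
\chi_\kappa\text{ has a negative zero}\}.
\]
In \cite{GT} this set is written as
$c_0^{\mathfrak L}(h)\le c\le c_\kappa^{\mathfrak L}(h)$, the two bounds being
the thresholds for the existence of these zeros. For $(h,c)\in\DL$, let
$\lambda$ be the least positive zero of $\chi_0$ and $\lambda_2$ the greatest
negative zero of $\chi_\kappa$.

\begin{definition}[\cite{GT}]\label{DN}
Consider the points of $\DL$ at which every monotone wavefront satisfies
\begin{equation}\label{rates}
\lim_{t\to-\infty}\frac{\ln\phi(t)}{t}=\lambda,\qquad
\lim_{t\to+\infty}\frac{\ln(\kappa-\phi(t))}{t}=\lambda_2 .
\end{equation}
Then $\DN$ is the maximal connected set of such points that is open in
$\R_+^2$ and meets the half-line $\{0\}\times(c_*,+\infty)$.
\end{definition}

Condition \eqref{rates} is void where there is no front, so it matters which
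part of the axis $h=0$ is met. The half-line above is the one from which the
continuation in \cite[Section 4.3]{GT} starts.

The theorem of \cite{GT} assumes one of the following two hypotheses. In them
$\zeta$ ranges over the strictly increasing $C^2$ functions with
$\zeta(-\infty)=0$, $\zeta(+\infty)=\kappa$, and
$f_i^\zeta(t):=f_i(\zeta(t),\zeta(t-r))$. By rescaling $t$, the value of $r>0$
is immaterial.
\begin{description}
\item[(MG)] $\alpha_0<0<\beta_0$, $\alpha_\kappa<0$; always $f_1^\zeta\le0$,
and $f_2^\zeta$ has exactly one zero.
\item[(KPP)] $\beta_0=\alpha_\kappa=0$; always $0\le f_1^\zeta\le\alpha_0$ and
$f_2^\zeta\le0$.
\end{description}
We need only a sign condition:
\begin{description}
\item[(S)] If $0<u<\kappa$, $0\le v\le w\le u$ and $f(u,v)>0$, then $f(u,w)>0$.
\end{description}

\begin{lemma}\label{S}
Each of {\rm(MG)} and {\rm(KPP)} implies {\rm(S)}.
\end{lemma}

\begin{theorem}\label{main}
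Assume {\rm(S)}; in particular, it suffices to assume {\rm(MG)} or {\rm(KPP)}.
Then for every $(h,c)\in\overline{\DN}$ there is a wavefront
$\phi(\cdot,h,c)$ with positive derivative. Moreover, if an eventually
monotone wavefront exists for some $(h,c)$, then $(h,c)\in\DL$.
\end{theorem}

\begin{remark}
a) Theorem \ref{main} contains the main theorem of \cite{GT}. That theorem
also assumes $f\in C^{1,\gamma}$ and the hypothesis (M) that all wavefronts
with values in $(0,\kappa)$ are monotone. We use neither.
b) The only non-elementary result used in the proof is Schauder's theorem: a
continuous self-map of a nonempty compact convex subset of a Banach space has
a fixed point.
c) A remark in \cite{GT} notes that the reduction used there also yields local
branches of fronts, continuous in a weighted norm. This is not part of the
theorem, and we do not reprove it.
\end{remark}

The paper is arranged as follows. Section 2 records an explicit existence
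criterion, which is not needed for the main result. The truncated operator is
studied in Section 3, and Theorem \ref{main} is proved in Section 4. The short
proofs of Lemma \ref{S} and of the criterion are in the Appendix.

\section{Applications}

When $f$ lies below suitable affine functions, our method needs no
continuation at all.

\begin{theorem}\label{appl}
Assume {\rm(S)}, and suppose that $f(u,v)\le A_j(u-j)+B_j(v-j)$ for
$0\le v\le u\le\kappa$ and $j\in\{0,\kappa\}$, where $B_\kappa\le0$. If
$z^2-cz+A_j+B_je^{-rz}$ has a positive zero for $j=0$ and a negative zero for
$j=\kappa$, then there is a monotone wavefront. In particular, if one can take
$A_j=\alpha_j$ and $B_j=\beta_j$, then a monotone wavefront exists if and only
if $(h,c)\in\DL$.
\end{theorem}

The last statement applies to the KPP--Fisher nonlinearity $f=u(1-v)$, since
$f\le u$ and $f\le1-v$ on $[0,1]^2$. It also applies to Nicholson's
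nonlinearity $f=-\delta u+\rho ve^{-v}$ with $\delta>0$ and
$e<\rho/\delta\le e^2$, since then $\kappa=\ln(\rho/\delta)\in(1,2]$ and
$ve^{-v}$ is concave on $[0,2]$. In both cases (S) holds because $f(u,\cdot)$
is concave on $[0,\kappa]$. This recovers the existence criteria of
\cite{KO,GT11,GT} for these two models.

\section{Associated integral operator}

For a bounded continuous function $\phi\ge0$ put
\[
F(t)=f(\phi(t),\phi(t-r)),\qquad p(t)=\int_t^{\infty}e^{c(t-s)}F(s)\,ds .
\]
Thus $p$ is the only bounded solution of $p'=cp-F$.

\begin{lemma}\label{front}
Every wavefront satisfies $\phi'=p$ and $\phi'(\pm\infty)=0$, and is not
constant on any half-line.
\end{lemma}

\begin{proof}
We have $\phi'-p=Ce^{ct}$, and $C=0$ because $\phi$ and $p$ are bounded. Also
$p(\pm\infty)=0$, because $F(\pm\infty)=0$. If $\phi=0$ on a left half-line,
then $\phi\equiv0$ by uniqueness for the initial value problem, which is
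absurd. Suppose that $\phi=\kappa$ on a maximal half-line $[t_0,\infty)$. For
$r=0$ this again contradicts uniqueness. For $r>0$, equation \eqref{prof}
gives $f(\kappa,\phi(s))=0$ for $s\ge t_0-r$. Since $\beta_\kappa\ne0$, the
zero $\kappa$ of $f(\kappa,\cdot)$ is isolated. So $\phi=\kappa$ near $t_0$,
contrary to maximality.
\end{proof}

Fix an arbitrarily small $\underline c>0$ and consider speeds
$c\ge\underline c$. Let $\K$ be the set of nondecreasing functions
$\phi:\R\to[0,\kappa]$ with $\phi(0)=\kappa/2$ and Lipschitz constant at most
$\max_{[0,\kappa]^2}|f|/\underline c$. By the Arzel\`a--Ascoli theorem, $\K$ is
compact in the norm $\sup_te^{-|t|}|\phi(t)|$. It is convex, and convergence
in $\K$ is locally uniform convergence. With $p^+=\max\{p,0\}$, define
\begin{equation}\label{T}
(T_{h,c}\phi)(t)=\Pi\Big(\frac\kappa2+\int_0^tp^+(s)\,ds\Big),\qquad
\Pi(u)=\min\{\kappa,\max\{u,0\}\}.
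\end{equation}
Clearly $T_{h,c}\K\subset\K$. By dominated convergence, $p$ (in the sense of
locally uniform convergence) and $T_{h,c}\phi$ depend continuously on
$(h,c,\phi)$.

For a fixed point $\phi$ of $T_{h,c}$, write
\[
(t_-,t_+)=\{t:\ 0<\phi(t)<\kappa\},\qquad -\infty\le t_-<0<t_+\le+\infty .
\]
On this interval $\phi'=p^+$. The next lemma shows that replacing $p$ by $p^+$
has no effect there. It is the only place where (S) is used.

\begin{lemma}\label{fixed}
Every fixed point $\phi$ of $T_{h,c}$ satisfies $\phi'=p>0$ on $(t_-,t_+)$,
and $\phi(-\infty)=0$, $\phi(+\infty)=\kappa$. The fixed points with
$t_\pm=\pm\infty$ are exactly the monotone wavefronts with $\phi(0)=\kappa/2$.
\end{lemma}

\begin{proof}
Suppose that $p(t_0)\le0$ and $u:=\phi(t_0)\in(0,\kappa)$.

First let $F(t_0)>0$. Since $(e^{-ct}p)'=-e^{-ct}F$, we have $p<0$ on a maximal
interval $(t_0,t_1)$, where $t_0<t_1\le\infty$. On it $\phi\equiv u$ by
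\eqref{T}, and hence $F>0$ by (S). Thus $e^{-ct}p$ is negative and decreasing
there. But it tends to $0$ as $t\to t_1$, whether $t_1$ is finite or not. This
is a contradiction.

Now let $F(t_0)\le0$. For $t\le t_0$, (S) gives $f(u,\phi(t-r))\le0$. With
$C=\max_{[0,\kappa]^2}|f_1|$, it follows that
$F(t)\le C(u-\phi(t))\le C\int_t^{t_0}p^+$. Therefore
\[
p(t)=e^{c(t-t_0)}p(t_0)+\int_t^{t_0}e^{c(t-s)}F(s)\,ds
\le\frac Cc\int_t^{t_0}p^+(s)\,ds,\qquad t\le t_0 .
\]
By Gronwall's inequality $p^+=0$ on $(-\infty,t_0]$. So $\phi\equiv u$ there,
and $F(t_0)=g(u)>0$, again a contradiction.

Hence $\phi'=p>0$ on $(t_-,t_+)$, and \eqref{prof} holds on that interval. Let
$\ell=\phi(+\infty)\ge\kappa/2$. If $t_+$ is finite, then $\ell=\kappa$.
Otherwise $\phi'=p\to g(\ell)/c$, so $g(\ell)=0$ and again $\ell=\kappa$.
Similarly $\phi(-\infty)=0$. Thus a fixed point with $t_\pm=\pm\infty$ is a
monotone wavefront. The converse follows from Lemma \ref{front}.
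\end{proof}

Without delay, the classical phase plane argument gives uniqueness.

\begin{lemma}\label{zero}
The operator $T_{0,c}$ has at most one fixed point.
\end{lemma}

\begin{proof}
For a fixed point $\phi$, the formula $P(\phi(t))=p(t)$ defines a positive
solution of $P'=c-g(u)/P$ on $(0,\kappa)$. Moreover $P(\kappa-)=0$, because
$F=g(\phi)$ tends to $0$ at $t_+$ and vanishes beyond it. For two such
solutions,
\[
\big((P_1-P_2)^2\big)'=\frac{2g\,(P_1-P_2)^2}{P_1P_2}\ge0 .
\]
As $(P_1-P_2)^2$ tends to $0$ at $\kappa$, we get $P_1=P_2$. Finally, $P$
determines $\phi$ through $t=\int_{\kappa/2}^{\phi(t)}du/P(u)$.
\end{proof}

We come to the test that detects wavefronts among the fixed points. Given a
fixed point $\phi$, an equilibrium $j\in\{0,\kappa\}$ and real numbers
$z,A,B$, set
\begin{gather*}
x=\phi-j,\qquad \chi(z)=z^2-cz+A+Be^{-rz},\qquad R(t)=Ax(t)+Bx(t-r)-F(t),\\
J(t)=e^{-zt}\big(p(t)+(z-c)x(t)\big)-B\int_{t-r}^te^{-z(s+r)}x(s)\,ds .
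\end{gather*}
The function $J$ is continuous on $\R$. Differentiating, and using $x'=p$ and
$p'=cp-F$, we obtain
\begin{equation}\label{J}
J'(t)=e^{-zt}\big(R(t)-\chi(z)x(t)\big),\qquad t_-<t<t_+ .
\end{equation}

\begin{lemma}\label{test}
Let $\tau\in(t_-,t_+)$.
\begin{enumerate}
\item[\rm(i)] If $j=0$, $\chi(z)\le0$, $R\ge0$ on $(-\infty,\tau]$ and
$J(\tau)<0$, then $t_-=-\infty$.
\item[\rm(ii)] If $j=\kappa$, $z<0$, $B\le0$, $\chi(z)\ge0$, $R\ge0$ on
$[\tau,\infty)$ and $J(\tau)>0$, then $t_+=+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t_-$ is finite, then $J(t_-)\le J(\tau)<0$ by \eqref{J}. But $x=0$ on
$(-\infty,t_-]$, so $J(t_-)=e^{-zt_-}p(t_-)\ge0$.

(ii) If $t_+$ is finite, then $J(t_+)\ge J(\tau)>0$ by \eqref{J}. But for
$s\ge t_+$ we have $x(s)=0$, so $F(s)\le Bx(s-r)$. Since $Bx\ge0$ and $c-z>0$,
\[
e^{-zt_+}p(t_+)=\int_{t_+}^\infty e^{-(c-z)(s-t_+)}e^{-zs}F(s)\,ds
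\le B\int_{t_+}^{t_++r}e^{-zs}x(s-r)\,ds .
\]
This says exactly that $J(t_+)\le0$.
\end{proof}

\section{Global continuation of wavefronts}

We prove Theorem \ref{main} in three steps.

\subsection{Wavefronts are separated from the other fixed points}

\begin{lemma}\label{clopen}
Let $(h_n,c_n,\phi_n)\to(h,c,\phi)$, where $\phi_n\in\K$ is a fixed point of
$T_{h_n,c_n}$.
\begin{enumerate}
\item[\rm(a)] If every $\phi_n$ is a wavefront, then so is $\phi$.
\item[\rm(b)] If $\phi$ is a wavefront and $(h,c)\in\DN$, then $\phi_n$ is a
wavefront for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Passing to the limit in $\phi_n(t)=\kappa/2+\int_0^tp_n$, we see that
$\phi$ solves \eqref{prof} on $\R$. By continuity $\phi$ is a fixed point of
$T_{h,c}$, so it has the required limits by Lemma \ref{fixed}.

(b) Since $\DN$ is open, $(r/c',c')\in\DL$ for some $c'<c$. The characteristic
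functions at that point are $\chi_j(z)+(c-c')z$. Their zeros provide
$z_0>0>z_\kappa$ with $\chi_0(z_0)<0<\chi_\kappa(z_\kappa)$. As
$\chi_0(0)>0>\chi_\kappa(0)$, it follows that
\[
z_0>\lambda,\qquad z_\kappa<\lambda_2 .
\]

Take $j=0$, $z=z_0$, $A=\alpha_0+\varepsilon$, $B=\beta_0+\varepsilon$, with
$\varepsilon>0$ so small that $\chi(z)<0$. Choose $\eta\in(0,\kappa)$ such that
$f(u,v)\le Au+Bv$ on $[0,\eta]^2$. By \eqref{J} and \eqref{rates}, as
$t\to-\infty$,
\[
J'(t)\ge|\chi(z)|e^{-zt}\phi(t)=e^{(\lambda-z+o(1))t}\to+\infty .
\]
Hence $J(-\infty)=-\infty$, and there is $\tau$ for which
\[
\chi(z)<0,\qquad 0<\phi(\tau)<\eta,\qquad J(\tau)<0 .
\]
These strict inequalities persist for $(h_n,c_n,\phi_n)$ when $n$ is large,
with the same $z,A,B,\tau$. Since $\phi_n$ is nondecreasing, the second one
gives $R\ge0$ on $(-\infty,\tau]$ for $\phi_n$. By Lemma \ref{test}(i),
$t_-=-\infty$ for $\phi_n$.

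Next take $j=\kappa$, $z=z_\kappa$, $A=\alpha_\kappa-\varepsilon$,
$B=\beta_\kappa-\varepsilon$, with $\varepsilon>0$ so small that $\chi(z)>0$.
Choose $\eta\in(0,\kappa)$ such that $f(u,v)\le A(u-\kappa)+B(v-\kappa)$ on
$[\kappa-\eta,\kappa]^2$. As $t\to+\infty$,
\[
J'(t)\ge\chi(z)e^{-zt}(\kappa-\phi(t))=e^{(\lambda_2-z+o(1))t}\to+\infty .
\]
Hence there is $\tau$ for which
\[
\chi(z)>0,\qquad \phi(\tau-r)>\kappa-\eta,\qquad \phi(\tau)<\kappa,\qquad
J(\tau)>0 .
\]
Again these inequalities persist for large $n$, and Lemma \ref{test}(ii) gives
$t_+=+\infty$ for $\phi_n$. By Lemma \ref{fixed}, $\phi_n$ is a wavefront.
\end{proof}

\subsection{Existence of wavefronts on $\overline{\DN}$}

Let $(h,c)\in\DN$. Since $\DN$ is open and connected, there is a path
$\gamma:[0,1]\to\DN$ with $\gamma(1)=(h,c)$ and $\gamma(0)=(0,c_0)$, $c_0>c_*$.
Take $\underline c$ below all speeds on this path. The set
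\[
\Sigma=\{(s,\phi)\in[0,1]\times\K:\ T_{\gamma(s)}\phi=\phi\}
\]
is compact. Let $\Sigma_1$ be the part where $\phi$ is a wavefront, and put
$\Sigma_0=\Sigma\setminus\Sigma_1$. By Lemma \ref{clopen}, both parts are
closed. A monotone wavefront exists at $(0,c_0)$, so by Lemmas \ref{fixed} and
\ref{zero} no point of $\Sigma_0$ has $s=0$.

Choose a continuous $\theta:[0,1]\times\K\to[0,1]$ equal to $0$ on $\Sigma_0$
and to $1$ on $\Sigma_1$. By Schauder's theorem, the map
\[
(s,\phi)\longmapsto\big(\theta(s,\phi),\,T_{\gamma(s)}\phi\big)
\]
has a fixed point $(s,\phi)$, which belongs to $\Sigma$. It is not in
$\Sigma_0$, for then $s=\theta(s,\phi)=0$. So it is in $\Sigma_1$, and $s=1$.
Thus $\phi$ is a monotone wavefront at $(h,c)$.

It remains to pass to the closure. The inequality $e^{-rz}\ge1-rz$ gives
$\chi_0(z)\ge z^2-c(1+\beta_0h)z+g'(0)$. Hence
$c(1+\beta_0h)\ge2\sqrt{g'(0)}$ on $\DL$, and so $c>0$ on $\overline{\DN}$. If
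$(h_n,c_n)\in\DN$ converges to $(h,c)$, take $\underline c=\inf c_n>0$. The
wavefronts just constructed have a subsequence converging in $\K$, and by
Lemma \ref{clopen}(a) the limit is a wavefront. All these fronts have positive
derivative by Lemma \ref{fixed}.

\subsection{The final part of the proof: necessity of $(h,c)\in\DL$}

Let $\phi$ be an eventually monotone wavefront. We use the classical Riccati
substitution. At each end we find a positive monotone function $y$ such that
\begin{equation}\label{y}
y''(t)-cy'(t)+\alpha_jy(t)+\beta_jy(t-r)=o\big(y(t)+y(t-r)\big).
\end{equation}
Then $q=y'/y$ and $E(t)=y(t-r)/y(t)=\exp\big(-\int_{t-r}^tq\big)$ satisfy
\begin{equation}\label{ric}
q'+q^2-cq+\alpha_j+\beta_jE=o(1+E).
\end{equation}
Let $\sigma=\limsup q$ at that end. If $\sigma$ is finite, there is a sequence
$t_n$ tending to that end with
\begin{equation}\label{fluct}
q(t_n)\to\sigma,\qquad q'(t_n)\to0,\qquad \liminf E(t_n)\ge e^{-r\sigma}.
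\end{equation}
Indeed, use the mean value theorem if $q$ has a limit, and local maxima of $q$
if it does not. The last inequality holds along any sequence.

\medskip\noindent\emph{The end $-\infty$, with $j=0$.}
Take $0<2\varepsilon<\alpha_0+\beta_0$. Near $-\infty$ we have
$F(t)\ge(\alpha_0-\varepsilon)\phi(t)+(\beta_0-\varepsilon)\phi(t-r)$. By
\eqref{prof} and Lemma \ref{front}, the integrals of $F$ over finite intervals
are uniformly bounded. So are those of $\phi(t)-\phi(t-r)$. Hence
$y(t):=\int_{-\infty}^t\phi$ is finite. It is nondecreasing, and it is positive
by Lemma \ref{front}. Integration of \eqref{prof} over $(-\infty,t]$ gives
\eqref{y}.

Here $q\ge0$ and $E\le1$. By \eqref{ric}, near $-\infty$ we have
$q'\le-q^2/2$ wherever $q$ exceeds a certain constant. So $q$ cannot exceed
that constant there, or it would blow up in finite backward time. Thus
$0\le\sigma<\infty$. Since $\beta_0\ge0$, \eqref{ric} and \eqref{fluct} give
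$\chi_0(\sigma)\le0<\chi_0(0)$. Therefore $\chi_0$ has a positive zero.

\medskip\noindent\emph{The end $+\infty$, with $j=\kappa$.}
If $r=0$, the quadratic $\chi_\kappa$ has a negative zero because
$\chi_\kappa(0)<0$. Let $r>0$. By eventual monotonicity and Lemma \ref{front},
$y:=|\phi-\kappa|$ is positive and nonincreasing near $+\infty$, and it
satisfies \eqref{y}. Here $q\le0$ and $E\ge1$.

We bound $\sigma$ from below; a similar estimate is Claim II in
\cite[Section 4.3]{GT}. Since $y(t)\le y(t-r)$, \eqref{signs} and \eqref{y}
give $y''(t)-cy'(t)\ge\mu\,y(t-r)$ for some $\mu>0$ and all large $t$. Put
$d=r/3$. Integrating over $[t,\infty)$, and then over $[t,t+d]$, we get
\[
-y'(t)+cy(t)\ge\mu d\,y(t-2d),\qquad (1+cd)\,y(t)\ge\mu d^2\,y(t-d).
\]
So $\int_{t-d}^tq$ is bounded below, and $-\infty<\sigma\le0$. Since
$\beta_\kappa<0$, \eqref{ric} and \eqref{fluct} give
$\sigma^2-c\sigma+\alpha_\kappa\ge|\beta_\kappa|e^{-r\sigma}$, that is,
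$\chi_\kappa(\sigma)\ge0>\chi_\kappa(0)$. Therefore $\chi_\kappa$ has a
negative zero.

\medskip
Hence $(h,c)\in\DL$, and Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{S}}

If (S) fails, then $f(u,v)>0\ge f(u,w)$ for some $0\le v<w\le u<\kappa$, and
$w<u$ because $f(u,u)>0$. By the mean value theorem there are
$v<v_1<w<v_2<u$ with $f_2(u,v_1)<0<f_2(u,v_2)$. Choose $u'\in(u,\kappa)$ with
$f_2(u',v_2)>0$. Take a function $\zeta$ as in (MG) and (KPP) whose values at
$-r,\,-r/2,\,0,\,r/2$ are $v_1,\,v_2,\,u,\,u'$. Then
\[
f_2^\zeta(0)<0,\qquad f_2^\zeta(r/2)>0,\qquad
f_2^\zeta(+\infty)=\beta_\kappa<0 .
\]
So $f_2^\zeta$ takes a positive value, contrary to (KPP), and has at least two
zeros, contrary to (MG). \qed

\subsection{Proof of Theorem \ref{appl}}

By Schauder's theorem, $T_{h,c}$ has a fixed point $\phi$. Setting
$u=v=\kappa/2$ in the assumed bounds gives $A_0+B_0>0>A_\kappa+B_\kappa$. For
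each $j$, form $J$ with $A=A_j$, $B=B_j$ and the given zero $z$ of $\chi$. Then
$R\ge0$ on $\R$. If $x\to\xi$ uniformly on $[t-r,t]$, then, because
$\chi(z)=0$,
\[
e^{zt}J(t)-p(t)\to\xi\Big(z-c-B\,\frac{1-e^{-rz}}z\Big)=-\frac{\xi(A+B)}z .
\]
For $j=\kappa$ and $t\downarrow t_-$ we have $\xi=-\kappa$ and $p>0$, so
$J(t)>0$ for $t$ near $t_-$. By Lemma \ref{test}(ii), $t_+=+\infty$. For $j=0$
and $t\to+\infty$ we have $\xi=\kappa$ and $p\to0$, so $J(t)<0$ for large $t$.
By Lemma \ref{test}(i), $t_-=-\infty$. Thus $\phi$ is a monotone wavefront.
The necessity in the last statement is part of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of
continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{GK} B. H. Gilding and R. Kersner, \emph{Travelling Waves in Nonlinear
Diffusion-Convection Reaction}, Birkh\"auser, 2004.

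\bibitem{GT11} A. Gomez and S. Trofimchuk, Monotone traveling wavefronts of the
KPP-Fisher delayed equation, \emph{J. Differential Equations} 250 (2011),
1767--1787.

\bibitem{GT} A. Gomez and S. Trofimchuk, Global continuation of monotone
wavefronts, \emph{J. London Math. Soc.} 89 (2014), 47--68. Section numbers
refer to arXiv:1210.6419.

\bibitem{Hale} J. K. Hale, \emph{Theory of Functional Differential Equations},
Springer, 1977.

\bibitem{HL} J. K. Hale and X.-B. Lin, Heteroclinic orbits for retarded
functional differential equations, \emph{J. Differential Equations} 65 (1986),
175--202.

\bibitem{HKNT} K. Has\'{\i}k, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and
S. Trofimchuk, On pushed wavefronts of monostable equation with unimodal
delayed reaction, arXiv:2010.06058.

\bibitem{KO} M. K. Kwong and C. Ou, Existence and nonexistence of monotone
traveling waves for the delayed Fisher equation, \emph{J. Differential
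Equations} 249 (2010), 728--745.

\bibitem{MPS} J. Mallet-Paret and G. R. Sell, Systems of differential delay
equations: Floquet multipliers and discrete Lyapunov functions,
\emph{J. Differential Equations} 125 (1996), 385--440.

\bibitem{Sch} H. Schaefer, \"Uber die Methode der a priori-Schranken,
\emph{Math. Ann.} 129 (1955), 415--416.

\bibitem{SS} E. Solan and O. N. Solan, Browder's theorem through Brouwer's fixed
point theorem, arXiv:2107.02428.

\bibitem{TPT} E. Trofimchuk, M. Pinto and S. Trofimchuk, Monotone waves for
non-monotone and non-local monostable reaction-diffusion equations,
arXiv:1509.04789.

\bibitem{TV} S. Trofimchuk and V. Volpert, Travelling waves for a bistable
reaction-diffusion equation with delay, arXiv:1701.08560.

\bibitem{VVV} A. I. Volpert, Vit. A. Volpert and Vl. A. Volpert, \emph{Traveling
Wave Solutions of Parabolic Systems}, Amer. Math. Soc., 1994.

\end{thebibliography}
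\end{document}
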